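\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{The number of secondary invariants of generic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the algebra of polynomial invariants of $k\ge 2$ complex $N\times N$ matrices under simultaneous
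conjugation, and let $s(N,k)$ be the least number of secondary invariants in a Hironaka decomposition of $R$.
We determine $s(N,k)$ exactly for $N\ge 10^5$ in terms of the first Laurent coefficient of the Hilbert series,
and we show that $\log s(N,k)\sim (k-1)^2N^3/(12k)$. This disproves the proposed growth rate $\exp(cN^2)$.
We also show that every homogeneous system of parameters of $R$ contains an element whose degree is
exponential in $N$, and we find the sharp exponent.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}
\label{sec:Intro}

Let $N,k\ge 2$, and let $\GL_N$ act by simultaneous conjugation on the space $V$ of $k$-tuples of complex
$N\times N$ matrices. The algebra $R:=\C[V]^{\GL_N}$, known as the pure trace ring of $k$ generic matrices,
is graded by total degree and has Krull dimension $D:=(k-1)N^2+1$. It is Cohen--Macaulay, so each
homogeneous system of parameters $f_1,\ldots,f_D$ gives a \emph{Hironaka decomposition}
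\[
    R=\bigoplus_{j=1}^m g_j\,\C[f_1,\ldots,f_D]
\]
with homogeneous $g_j$. The $f_i$ are the \emph{primary invariants} and the $g_j$ are the
\emph{secondary invariants}.

In this paper we ask how small such a decomposition can be. We write $s(N,k)$ for the least value of $m$,
and $e(N,k)$ for the least value of $\max_i\deg f_i$, over all homogeneous systems of parameters.
Systems that attain $s(N,k)$ are optimal in the sense of Kemper \cite{Kemper}, that is, the product of their
degrees is minimal.

For two matrices, Teranishi \cite{Teranishi} constructed systems of parameters for $N\le 4$.
\DJ okovi\'c \cite{Djokovic} computed the Hilbert series for $N\le 6$ and gave a candidate degree sequence for
$N=5$. For general $N$, the algebra is generated in degree at most $N^2$ \cite{Procesi,Razmyslov}.
Raising the generators to a common degree and taking generic combinations then gives
$e(N,k)\le\exp(O(N^2))$ and $s(N,k)\le\exp(O(kN^4))$. The question has recently become of interest in gauge
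theory, where the secondary invariants are interpreted as non-perturbative states
\cite{deMelloKochJevicki,deMelloKochRodrigues}. On the basis of computations for small $N$ and a comparison with
black hole entropy, de Mello Koch and Jevicki \cite{deMelloKochJevicki} proposed that their number grows like
$\exp(cN^2)$. To our knowledge, the order of growth of neither $\log s(N,k)$ nor $\log e(N,k)$ has been
determined before.

Our main result, Theorem~\ref{thrm:Main}, gives an exact formula for $s(N,k)$ when $N$ is large, as well as the
asymptotics of both quantities. In particular, the proposed growth rate is attained by no choice of primary
invariants. The starting point is the Laurent expansion
\begin{equation}
\label{eq:Gamma}
    \Hilb_R(t)=\frac{\gamma_0}{(1-t)^D}+\frac{\gamma_1}{(1-t)^{D-1}}+\cdots
\end{equation}
of the Hilbert series, because the number of secondary invariants is $\gamma_0\prod_i\deg f_i$.
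To compute $\gamma_0$, we adapt the method used by de Carvalho Cayres Pinto, Herbig, Herden, and Seaton
\cite{CHHS} for $\SL_2$, which goes back to \cite{HerbigSeaton} for the circle. One extracts the coefficient
from the Molien--Weyl integral, separates the repeated weights by a real perturbation, and sums over the
resulting simple poles. In higher rank we organize this sum as in Brion and Vergne \cite{BrionVergne};
a formula for the multigraded series in terms of graphs is due to Van den Bergh \cite{VandenBergh}.

The degrees $\deg f_i$ are governed by the other roots of unity. The relevant divisibility conditions are those
of Derksen's universal denominator \cite{Derksen}, and they were used for binary forms by Brouwer, Draisma, and
Popoviciu \cite{BDP}. For matrices they are unexpectedly strong: every prime $p\le 3N/4$ must divide a fixed
positive proportion of the degrees. They also leave enough room to make all the degrees large without
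increasing their product. This is what allows us to turn the lower bound into an equality.

To state the theorem, we need the following notation. For $d\ge 1$ and a vector $\bs n=(n_i)_{i\in\Z/d\Z}$, set
\[
    |\bs n|:=\sum_i n_i,\qquad q(\bs n):=\sum_i\big(k\,n_in_{i+1}-n_i^2\big).
\]
Let $\Sigma_d$ be the set of vectors of positive integers with $n_i\le k\,n_{i\pm1}$ for all $i$. We define
\begin{equation}
\label{eq:Delta}
    \delta(d):=1+\max\{q(\bs n):\bs n\in\Sigma_d,\ |\bs n|=N\}\quad\text{for } d\le N,
\end{equation}
and $\delta(d):=0$ for $d>N$. Finally, we put
\[
    \Pi:=\prod_{p\text{ prime}}\ \prod_{j\ge1}p^{\delta(p^j)},\qquad \kappa:=\frac{(k-1)^2}{4k},
\]
and we let $\Lambda$ denote the von Mangoldt function. Implied constants are absolute, and limits
$N\to\infty$ are uniform in $k$.

\begin{theorem}
\label{thrm:Main}
Let $N,k\ge 2$. For every homogeneous system of parameters of $R$, the number of secondary invariants is a
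positive integer multiple of $\gamma_0\Pi$. If $N\ge 10^5$, then
\begin{equation}
\label{eq:MainExact}
    s(N,k)=\gamma_0\,\Pi,
\end{equation}
where $\gamma_0$ is given by Propositions~\ref{prop:Integral} and~\ref{prop:Trees}. As $N\to\infty$, we have
\begin{equation}
\label{eq:MainAsymp}
    \log s(N,k)=\kappa\sum_{d\le N}\Lambda(d)(N-d)^2+O(kN^2\log N)\ \sim\ \frac{(k-1)^2}{12k}\,N^3
\end{equation}
and
\begin{equation}
\label{eq:MainDegree}
    \log e(N,k)\ \sim\ \frac{k-1}{12k}\,N .
\end{equation}
\end{theorem}

Thus two matrices require $\exp(N^3/24+o(N^3))$ secondary invariants and a primary invariant of degree
$\exp(N/24+o(N))$. By contrast, $R$ is integral over a subalgebra generated by polynomially many homogeneous
invariants of polynomial degree; see \cite{Mulmuley}, and \cite{ForbesShpilka} for explicit constructions of
quasi-polynomial size. Equation~\eqref{eq:MainDegree} shows that the number of such invariants cannot be
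brought down to $D$. The bound $10^5$ has not been optimized, but Equation~\eqref{eq:MainExact} does fail for
$(N,k)=(3,2)$.

We fix conventions in Section~\ref{sec:Back} and compute $\gamma_0$ in Section~\ref{sec:Laurent}.
In Section~\ref{sec:Fixed}, we identify $\delta(d)$ with the dimension of a fixed locus and estimate it.
Section~\ref{sec:Parameters} contains the construction of the systems of parameters. There,
Theorem~\ref{thrm:Main} is proved as Corollary~\ref{cor:Lower} and Theorems~\ref{thrm:Exact}
and~\ref{thrm:Asymptotics}. Appendix~\ref{ap:Small} compares our formulas with the known small cases.


\section{Background and Definitions}
\label{sec:Back}

By Procesi and Razmyslov \cite{Procesi,Razmyslov}, the algebra $R$ is generated by the traces of the words of
length at most $N^2$ in the $k$ matrices. The points of $X:=\Spec R$ correspond to the closed orbits in $V$.
A tuple lies over the origin $0\in X$ if and only if it is simultaneously conjugate to a tuple of strictly upper
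triangular matrices. Homogeneous invariants $f_1,\ldots,f_D$ of positive degree form a system of parameters if
and only if their only common zero in $X$ is the origin.

Let $e_1,\ldots,e_D$ be the degrees of a system of parameters. By the theorem of Hochster and Roberts
\cite{HochsterRoberts}, $R$ is free over $\C[f_1,\ldots,f_D]$, and hence
$\Hilb_R(t)=\sum_{j=1}^m t^{\deg g_j}/\prod_i(1-t^{e_i})$. Comparison with Equation~\eqref{eq:Gamma} yields
\begin{equation}
\label{eq:Rank}
    m=\gamma_0\,e_1e_2\cdots e_D .
\end{equation}

The Molien--Weyl formula \cite[Section 4.6]{DerksenKemper} expresses $\Hilb_R(t)$ as an integral over the
diagonal torus. The center acts trivially, so we may set the last angle $\theta_N$ equal to $0$. With
$\sigma_{ij}:=2\sin\big((\theta_i-\theta_j)/2\big)$, the formula reads
\begin{equation}
\label{eq:MolienWeyl}
    \Hilb_R(t)=\frac{(1-t)^{-kN}}{N!\,(2\pi)^{N-1}}\int\limits_{[-\pi,\pi]^{N-1}}\ 
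        \prod_{i<j}\frac{\sigma_{ij}^2}{\big((1-t)^2+t\sigma_{ij}^2\big)^k}\,d\theta
\end{equation}
for $0<t<1$.

Scalar multiplication on $V$ induces an action of $\C^\times$ on $X$. We let $X^{(d)}$ denote the fixed locus of
the group $\mu_d$ of $d$th roots of unity. It is a closed cone, and it is the common zero set of the homogeneous
invariants whose degree is not divisible by $d$.


\section{The First Coefficient of the Laurent Expansion}
\label{sec:Laurent}

Throughout this section, $x=(x_1,\ldots,x_{N-1})\in\R^{N-1}$ and $x_N:=0$.

\subsection{An Integral Formula}

As $t\to1$, the integral in Equation~\eqref{eq:MolienWeyl} concentrates at the identity.

\begin{proposition}
\label{prop:Integral}
The first Laurent coefficient of $\Hilb_R(t)$ at $t=1$ is
\begin{equation}
\label{eq:GammaIntegral}
    \gamma_0=\frac{1}{N!\,(2\pi)^{N-1}}\int\limits_{\R^{N-1}}\ \prod_{i<j}
        \frac{(x_i-x_j)^2}{\big(1+(x_i-x_j)^2\big)^k}\,dx .
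\end{equation}
\end{proposition}
\begin{proof}
Put $\varepsilon:=1-t$, $\theta=\varepsilon x$, and $u_{ij}:=\sigma_{ij}/\varepsilon$ in
Equation~\eqref{eq:MolienWeyl}. The total exponent of $\varepsilon$ is
$-kN+(N-1)+(2-2k)\binom N2=-D$. The remaining integrand is $\prod_{i<j}u_{ij}^2/(1+tu_{ij}^2)^k$ on the cube
$|x_i|\le\pi/\varepsilon$, and $u_{ij}\to x_i-x_j$ as $\varepsilon\to0$. For $t\ge1/2$, each factor is at most
$2/(1+u_{ij}^2/2)$, and $|u_{iN}|\ge 2|x_i|/\pi$ on the cube. The integrand is therefore bounded by a constant
multiple of $\prod_{i<N}(1+x_i^2)^{-1}$, and the claim follows by dominated convergence.
\end{proof}

\begin{corollary}
\label{cor:GammaSize}
We have $\exp(-O(kN^2))\le\gamma_0\le 4^{-\binom N2}/N!$.
\end{corollary}
\begin{proof}
Each factor in Equation~\eqref{eq:GammaIntegral} is at most $1/4$, and each of the $N-1$ factors with $j=N$ has
integral at most $\pi/2$. This gives the upper bound.

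For the lower bound, restrict the integral to the box $i/N\le x_i\le(i+1/2)/N$, which has volume $(2N)^{1-N}$.
There all differences are at most $1$ in absolute value, and
\[
    \prod_{i<j}|x_i-x_j|\ \ge\ \prod_{r=1}^{N-1}\Big(\frac{r}{2N}\Big)^{N-r}
    \ \ge\ \Big(\frac{N!}{(2N)^N}\Big)^{N}\ \ge\ \exp(-2N^2).
\]
Hence the integrand is at least $2^{-kN^2/2}\exp(-4N^2)$ on the box.
\end{proof}

\subsection{Perturbation of the Repeated Weights}

Each root of $\GL_N$ occurs $k$ times as a weight of $V$, so the integrand in
Equation~\eqref{eq:GammaIntegral} has multiple poles. We separate them by giving each occurrence its own
parameter.

Let $E$ be the set of triples $\alpha=(i,j,l)$ with $1\le i,j\le N$, $i\ne j$, and $1\le l\le k$. We regard
$\alpha$ as an arrow from $i$ to $j$. Let $\bs b=(b_\alpha)_{\alpha\in E}$ be positive real numbers that are
linearly independent over $\Q$. Let $\mathcal T$ be the set of spanning trees $T\subset E$ all of whose arrows
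point towards the vertex $N$. For $T\in\mathcal T$, we write $h_i^T$ for the sum of the $b_\alpha$ along the
path in $T$ from $i$ to $N$.

\begin{proposition}
\label{prop:Trees}
We have
\begin{equation}
\label{eq:GammaTrees}
    \gamma_0=\frac1{N!}\ \lim_{\bs b\to(1,\ldots,1)}\ \sum_{T\in\mathcal T}
    \frac{\prod\limits_{i\ne j}\big(h_i^T-h_j^T\big)}
         {\prod\limits_{\alpha=(i,j,l)\in E\smallsetminus T}\big(b_\alpha-h_i^T+h_j^T\big)} .
\end{equation}
\end{proposition}
\begin{proof}
For $\alpha=(i,j,l)$, set $y_\alpha:=x_i-x_j$ and $\ell_\alpha:=b_\alpha+\sqrt{-1}\,y_\alpha$, and let
\[
    F_{\bs b}(x):=\frac{\prod_{i<j}(x_i-x_j)^2}{\prod_{\alpha\in E}\ell_\alpha}.
\]
At $\bs b=(1,\ldots,1)$, this is the integrand in Equation~\eqref{eq:GammaIntegral}. For $\bs b$ nearby,
$|F_{\bs b}|$ is bounded by a constant multiple of that integrand. By dominated convergence, it suffices to
show that the sum in Equation~\eqref{eq:GammaTrees} equals $(2\pi)^{1-N}\int F_{\bs b}\,dx$.

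Along any cycle of arrows, traversed without regard to orientation, a signed sum of the $\ell_\alpha$ is a
nonzero constant. Using this repeatedly, we write $F_{\bs b}$ as a sum of fractions whose denominators are
indexed by forests. If the forest is a spanning tree $T$, then the $\ell_\alpha$ with $\alpha\in T$ are affine
coordinates, and we may reduce the numerator modulo these. Hence
\begin{equation}
\label{eq:PartFrac}
    F_{\bs b}=\sum_{T}\frac{c_T}{\prod_{\alpha\in T}\ell_\alpha}
        +\sum_{S}\frac{P_S}{\prod_{\alpha\in S}\ell_\alpha},
\end{equation}
where $T$ runs over all spanning trees, $S$ runs over the disconnected forests on $\{1,\ldots,N\}$, the $c_T$
are constants, and the $P_S$ are polynomials. To find $c_T$, multiply by $\prod_{\alpha\in T}\ell_\alpha$ and
evaluate at the common complex zero of these factors. For $T\in\mathcal T$, this zero is given by
$\sqrt{-1}\,x_i=-h_i^T$, so $c_T$ is the summand in Equation~\eqref{eq:GammaTrees}.

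All terms in Equation~\eqref{eq:PartFrac} are tempered distributions. We apply the Fourier transform
$F\mapsto(2\pi)^{1-N}\int \exp(\sqrt{-1}\,\eta\cdot x)F(x)\,dx$ and restrict to the orthant where all
$\eta_i>0$. A forest $S$ has a component $J$ that does not contain $N$. Its term is polynomial in the direction
of the indicator vector of $J$, so the transform is supported on the hyperplane $\sum_{i\in J}\eta_i=0$ and
vanishes on the orthant.

For a spanning tree $T$, the $y_\alpha$ with $\alpha\in T$ are unimodular coordinates, and
$\eta\cdot x=\sum_{\alpha\in T}v_\alpha y_\alpha$. Here $\pm v_\alpha$ is the sum of the $\eta_i$ over the
vertices that $\alpha$ separates from $N$, and $v_\alpha>0$ exactly when $\alpha$ points towards $N$.
In one variable, the transform of $1/(b+\sqrt{-1}\,y)$ is $\exp(-bv)$ for $v>0$ and $0$ for $v<0$. On the
orthant, the transform of $F_{\bs b}$ is thus
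\[
    \sum_{T\in\mathcal T}c_T\exp\Big(-\sum_{\alpha\in T}b_\alpha v_\alpha\Big).
\]
It is continuous because $F_{\bs b}$ is integrable, and we conclude by letting $\eta\to0$.
\end{proof}

For $N=2$, Equation~\eqref{eq:GammaIntegral} gives $\gamma_0=2^{1-2k}\binom{2k-4}{k-2}/(k-1)$, in agreement with
Teranishi's value; see \cite[Section 1]{Berele}.


\section{The Fixed Loci of the Roots of Unity}
\label{sec:Fixed}

\subsection{The Dimension in Terms of Cyclic Quivers}

We begin with two elementary properties of the form $q$.

\begin{lemma}
\label{lem:Form}
Let $d\ge2$ and $\bs n,\bs n'\in\Sigma_d$.
\begin{enumerate}[(i)]
\item We have $\bs n+\bs n'\in\Sigma_d$ and $q(\bs n+\bs n')\ge q(\bs n)+q(\bs n')+1$.
\item Increasing a minimal entry of $\bs n$ by $1$ gives an element of $\Sigma_d$ and increases $q$.
\end{enumerate}
In particular, the maximum in Equation~\eqref{eq:Delta} is taken over a nonempty set, and
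$1+q(\bs n)\le\delta(d)$ whenever $|\bs n|\le N$.
\end{lemma}
\begin{proof}
The conditions defining $\Sigma_d$ are preserved under addition, and
\[
    q(\bs n+\bs n')-q(\bs n)-q(\bs n')=\sum_i n'_i\big((kn_{i+1}-n_i)+(kn_{i-1}-n_i)\big).
\]
Every summand is nonnegative, and it is positive if $n_i$ is minimal. This proves (i). If $n_i$ is minimal, then
$n_i+1\le kn_{i\pm1}$, and $q$ increases by $k(n_{i-1}+n_{i+1})-2n_i-1\ge1$. This proves (ii). The last
assertion follows from (ii) and the fact that $(1,\ldots,1)\in\Sigma_d$.
\end{proof}

For $d\ge2$, let $Q_d$ be the quiver with vertex set $\Z/d\Z$ and $k$ arrows from $i$ to $i+1$ for each $i$.
Given a dimension vector $\bs n$ with $|\bs n|=N$, fix a decomposition $\C^N=\bigoplus_i E_i$ with
$\dim E_i=n_i$. The representation space of $Q_d$ is the subspace $V_{\bs n}\subset V$ of tuples that map each
$E_i$ into $E_{i+1}$. Let $Y_{\bs n}$ be its categorical quotient by $\prod_i\GL(E_i)$.

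We use the following results of Le Bruyn and Procesi \cite{LeBruynProcesi}, specialized to $Q_d$.
The algebra $\C[Y_{\bs n}]$ is generated by the traces along oriented cycles, and the points of $Y_{\bs n}$
are the isomorphism classes of semisimple representations. Apart from the one-dimensional representations at the
vertices, the dimension vectors of the simple representations are exactly the elements of $\Sigma_d$.
The simple representations of dimension vector $\bs n\in\Sigma_d$ form an open subset of $Y_{\bs n}$ of
dimension $1+q(\bs n)$.

\begin{proposition}
\label{prop:Fixed}
For every $d\ge1$, we have $\dim X^{(d)}=\delta(d)$. In particular, $\delta(d')\le\delta(d)\le D$ whenever $d$
divides $d'$.
\end{proposition}
\begin{proof}
For $d=1$, both sides equal $D$. Let $d\ge2$, and let $\zeta$ be a primitive $d$th root of unity.

We first show that $X^{(d)}$ is the union of the images of the $V_{\bs n}$. Conjugation by the matrix acting as
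$\zeta^i$ on $E_i$ multiplies $V_{\bs n}$ by $\zeta$, so each image lies in $X^{(d)}$. Conversely, let $v\in V$
have a closed orbit lying over a point of $X^{(d)}$. The orbit of $\zeta v$ is closed and lies over the same
point, so $gvg^{-1}=\zeta v$ for some $g\in\GL_N$. This equation persists if we replace $g$ by its semisimple
part. Choose representatives $\lambda_1,\ldots,\lambda_r$ of the cosets of $\mu_d$ that contain eigenvalues of
$g$. Then the matrices in $v$ map $\bigoplus_j\ker(g-\zeta^i\lambda_j)$ into
$\bigoplus_j\ker(g-\zeta^{i+1}\lambda_j)$, so $v$ is conjugate to an element of some $V_{\bs n}$.

Next, the induced map $Y_{\bs n}\to X$ is finite. Indeed, if $v\in V_{\bs n}$ lies over $0\in X$, then every
nonempty word in $v$ is nilpotent, and so all traces along oriented cycles vanish at $v$. Thus the map is a
morphism of cones whose fiber over the origin is the origin. It follows that
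$\dim X^{(d)}=\max_{\bs n}\dim Y_{\bs n}$, and this is at least $\delta(d)$.

For the reverse inequality, note that a semisimple representation is a sum of vertex representations and of
simple representations with dimension vectors $\bs n^{(1)},\ldots,\bs n^{(r)}\in\Sigma_d$, where
$\sum_j|\bs n^{(j)}|\le N$. There are finitely many such lists. Each contributes a subset of $Y_{\bs n}$ of
dimension at most $\sum_j\big(1+q(\bs n^{(j)})\big)$. This is $0$ if $r=0$, as is always the case for $d>N$.
Otherwise it is at most $1+q\big(\sum_j\bs n^{(j)}\big)\le\delta(d)$ by Lemma~\ref{lem:Form}.
\end{proof}

\subsection{Estimates for $\delta(d)$}

A balanced dimension vector gives $q(\bs n)\approx(k-1)N^2/d$. For large $d$, it is much better to place a high
peak on two adjacent vertices and let the entries decay geometrically. We now show that this is asymptotically
optimal.

\begin{proposition}
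\label{prop:Estimate}
For $2\le d\le N$, we have
\[
    -(k-1)N-\frac{2N^2}{d^2}\ \le\ \delta(d)-\kappa(N-d)^2\ \le\ \frac{(k+1)N^2}{d}+2kN(1+\log N).
\]
\end{proposition}
\begin{proof}
We start with the lower bound. Let $w:=(k-1)(N-d)/(2k)$ and $M:=\lfloor w\rfloor$. Then
\[
    kM^2\ge kw^2-2kw\ge\kappa(N-d)^2-(k-1)N .
\]
It therefore suffices to prove that $\delta(d)\ge kM^2-2N^2/d^2$, and we may assume $M\ge1$. Let $j(i)$ be the
distance in the $d$-cycle from $i$ to $\{0,1\}$, and set $n_i:=\lceil Mk^{-j(i)}\rceil$. Since
$\lceil y\rceil\le k\lceil y/k\rceil$ for $y>0$, we have $\bs n\in\Sigma_d$. Each distance occurs at most twice,
so $|\bs n|\le 2Mk/(k-1)+d\le N$.

In $q(\bs n)$, the edge from $0$ to $1$ contributes $kM^2$. If $j(i)$ is not maximal, then $i$ has a neighbor
$i'$ with $j(i')=j(i)+1$, and the term $kn_in_{i'}$ is at least $n_i^2$. These edges are distinct from one
another and from the first edge. At most two vertices remain, and they carry the minimal entry, which is at
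most $N/d$. Hence $q(\bs n)\ge kM^2-2N^2/d^2$, and Lemma~\ref{lem:Form} gives the lower bound.

For the upper bound, let $\bs n\in\Sigma_d$ with $|\bs n|=N$. Choose two distinct vertices that carry the
largest entry $M$ and the smallest entry $m$. They divide the cycle into two arcs, and we orient both arcs from
the first vertex to the second. For an edge, write $a$ and $b$ for the entries at its tail and head. Summing
over the $d$ edges gives
\[
    \sum a=N+M-m,\qquad \sum b=N-M+m,\qquad \sum a^2=\sum_i n_i^2+M^2-m^2 ,
\]
and therefore
\begin{equation}
\label{eq:Identity}
    q(\bs n)=(k-1)MN-kM^2+(k+1)Mm-m^2-\sum(M-a)(kb-a).
\end{equation}

We claim that each edge satisfies
\begin{equation}
\label{eq:Edge}
    kb-a\ge k-1+k\log(b/a).
\end{equation}
If $b\ge a$, this follows from $kb-a=(k-1)a+k(b-a)$ and $\log(b/a)\le b-a$. If $b<a$, then $r:=a/b$ lies in
$(1,k]$. In this case $kb-a\ge k-r$ and $r-1\le r\log r\le k\log r$, which again gives
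Equation~\eqref{eq:Edge}.

Because $M-y$ is decreasing in $y$, we also have
\[
    (M-a)\log(b/a)\ge\int_a^b\frac{M-y}{y}\,dy
\]
for either order of $a$ and $b$. Along each arc, these integrals add up to
$\int_M^m(M-y)\,dy/y\ge-M\log N$. Since $\sum(M-a)\ge Md-2N$, we obtain
\[
    \sum(M-a)(kb-a)\ge(k-1)(Md-2N)-2kN\log N .
\]
We substitute this into Equation~\eqref{eq:Identity} and use $Mm\le N^2/d$ to get
\[
    1+q(\bs n)\le(k-1)M(N-d)-kM^2+\frac{(k+1)N^2}{d}+2kN(1+\log N).
\]
The maximum of $(k-1)M(N-d)-kM^2$ over real $M$ is $\kappa(N-d)^2$, and the proof is complete.
\end{proof}

\begin{corollary}
\label{cor:Pi}
We have
\[
    \log\Pi=\kappa\sum_{d\le N}\Lambda(d)(N-d)^2+O(kN^2\log N)\ \sim\ \frac{\kappa N^3}{3}.
\]
\end{corollary}
\begin{proof}
By definition, $\log\Pi=\sum_{d\le N}\Lambda(d)\delta(d)$. The first formula follows from
Proposition~\ref{prop:Estimate} and the estimates $\sum_{d\le N}\Lambda(d)=O(N)$ and
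$\sum_{d\le N}\Lambda(d)/d=O(\log N)$. By the prime number theorem and partial summation,
$\sum_{d\le N}\Lambda(d)(N-d)^2\sim N^3/3$. The convergence is uniform in $k$ because $\kappa\ge k/16$.
\end{proof}


\section{Computation of the Number of Secondary Invariants}
\label{sec:Parameters}

\subsection{The Degrees of a System of Parameters}

We call a sequence $e_1,\ldots,e_D$ of positive integers \emph{admissible} if, for every $d\ge1$, at least
$\delta(d)$ of its terms are divisible by $d$. The first assertion below is the standard divisibility
condition; compare \cite{BDP,Derksen}. The proof of the second is a form of the general position argument in
\cite{BDP,Kemper}.

\begin{proposition}
\label{prop:Admissible}
The degrees of a homogeneous system of parameters of $R$ form an admissible sequence. Conversely, every
admissible sequence with all $e_i\ge N^4$ is the sequence of degrees of such a system.
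\end{proposition}
\begin{proof}
Let $f_1,\ldots,f_D$ be a system of parameters. Those $f_i$ whose degree is not divisible by $d$ vanish on
$X^{(d)}$, so the remaining ones cut out the origin in $X^{(d)}$. By Krull's height theorem and
Proposition~\ref{prop:Fixed}, there are at least $\delta(d)$ of them.

For the converse, let $x\in X\smallsetminus\{0\}$. Let $a_1,\ldots,a_r\le N^2$ be the degrees of the trace
generators that do not vanish at $x$. The stabilizer of $x$ in $\C^\times$ is $\mu_d$ with
$d=\gcd(a_1,\ldots,a_r)$. Every element of $d\Z/a_1\Z$ is represented by a sum of fewer than $a_1$ terms taken
from the $a_j$, and such a sum is less than $N^4$. Adding copies of $a_1$, we see that every multiple $e\ge N^4$
of $d$ is a sum of the $a_j$. Hence some monomial in the generators has degree $e$ and does not vanish at $x$.

Now let $e_1,\ldots,e_D\ge N^4$ be admissible. Set $W:=R_{e_1}\times\cdots\times R_{e_D}$ and
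\[
    Z:=\{(x,f)\in(X\smallsetminus\{0\})\times W: f_1(x)=\cdots=f_D(x)=0\}.
\]
The points with stabilizer exactly $\mu_d$ form a locally closed set of dimension at most $\delta(d)$, and only
finitely many $d$ occur. By the previous paragraph, the fiber of $Z$ over such a point is a linear subspace of
$W$ of codimension $\#\{i:d\mid e_i\}\ge\delta(d)$. Therefore $\dim Z\le\dim W$. Each nonempty fiber of
$Z\to W$ contains a one-dimensional $\C^\times$-orbit through each of its points, so the image of $Z$ has
dimension less than $\dim W$. Any $f$ outside this image is a system of parameters.
\end{proof}

\begin{corollary}
\label{cor:Lower}
For every homogeneous system of parameters, the product of the degrees is divisible by $\Pi$, and the number of
secondary invariants is a positive integer multiple of $\gamma_0\Pi$.
\end{corollary}
\begin{proof}
The exponent of a prime $p$ in $\prod_i e_i$ is $\sum_{j\ge1}\#\{i:p^j\mid e_i\}\ge\sum_{j\ge1}\delta(p^j)$.
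Now apply Equation~\eqref{eq:Rank}.
\end{proof}

\subsection{Optimal Systems of Parameters}

The following procedure will be used twice. Given a set $\mathcal P$ of primes, list its elements in decreasing
order, repeating each $p$ exactly $\delta(p)$ times. Assign the entries of this list cyclically to the indices
$1,2,\ldots,D,1,2,\ldots$, and let $r_i(\mathcal P)$ be the product of the entries assigned to $i$. Because
$\delta(p)\le D$, each $p\in\mathcal P$ divides exactly $\delta(p)$ of the $r_i(\mathcal P)$.

\begin{theorem}
\label{thrm:Exact}
If $N\ge10^5$, then $s(N,k)=\gamma_0\Pi$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:Lower}, Proposition~\ref{prop:Admissible}, and Equation~\eqref{eq:Rank}, it suffices to
find an admissible sequence with product $\Pi$ and all terms at least $N^4$. Let $\mathcal P$ be the set of
primes in $(N/2,N]$, and define
\[
    e_i:=r_i(\mathcal P)\prod_{p\le N/2}p^{\#\{j\ge1\,:\,\delta(p^j)\ge i\}},\qquad 1\le i\le D .
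\]
For $p>N/2$ and $j\ge2$ we have $\delta(p^j)=0$. Hence $\prod_ie_i=\Pi$.

To check admissibility, let $d\le N$. If $d\in\mathcal P$, then $d$ divides $\delta(d)$ of the $e_i$ by
construction. Otherwise, all prime factors of $d$ are at most $N/2$. For $i\le\delta(d)$ and any prime power
$p^j$ dividing $d$, Proposition~\ref{prop:Fixed} gives $\delta(p)\ge\cdots\ge\delta(p^j)\ge\delta(d)\ge i$.
Thus $d\mid e_i$ for all $i\le\delta(d)$.

It remains to bound the $e_i$ from below. If $N/2<p\le3N/4$, then Proposition~\ref{prop:Estimate} and
$\kappa\ge(k-1)/8$ give
\[
    \delta(p)\ge(k-1)\Big(\frac{N^2}{128}-N-8\Big).
\]
Rosser and Schoenfeld \cite[Corollary 1]{RosserSchoenfeld} proved that $y/\log y<\pi(y)<1.25506\,y/\log y$ for
$y\ge17$. The number of primes in $(N/2,3N/4]$ therefore exceeds
\[
    \frac{N}{\log(3N/4)}\Big(0.75-0.62753\,\frac{\log(3N/4)}{\log(N/2)}\Big).
\]
Both factors increase with $N$, and their product exceeds $800$ at $N=10^5$. Consequently,
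\[
    \sum_{p\in\mathcal P}\delta(p)\ge800(k-1)\Big(\frac{N^2}{128}-N-8\Big)\ge5(k-1)(N^2+1)\ge5D .
\]
Every index thus receives at least five primes, and $e_i\ge(N/2)^5\ge N^4$.
\end{proof}

Since $\exp\Lambda(d)$ is the value of the cyclotomic polynomial $\Phi_d$ at $1$ for $d\ge2$, the theorem can be
restated as follows. If $\Hilb_R(t)$ is written over Derksen's universal denominator
$(1-t)^D\prod_{d\ge2}\Phi_d(t)^{\delta(d)}$, then the value of the numerator at $t=1$ is $s(N,k)$.

\subsection{Asymptotics}

We can now complete the proof of Theorem~\ref{thrm:Main}.

\begin{theorem}
\label{thrm:Asymptotics}
Equations~\eqref{eq:MainAsymp} and~\eqref{eq:MainDegree} hold. Moreover, for all $N,k\ge2$,
\begin{equation}
\label{eq:DegreeBounds}
    \Pi^{1/D}\le e(N,k)\le N^{5+\sqrt N}\,\Pi^{1/D}.
\end{equation}
\end{theorem}
\begin{proof}
Equation~\eqref{eq:MainAsymp} follows from Theorem~\ref{thrm:Exact} and Corollaries~\ref{cor:GammaSize}
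and~\ref{cor:Pi}. The lower bound in Equation~\eqref{eq:DegreeBounds} follows from Corollary~\ref{cor:Lower}.

For the upper bound, let $\mathcal P$ be the set of primes in $(\sqrt N,N]$, write $r_i:=r_i(\mathcal P)$, and set
\[
    K:=\prod_{p\le\sqrt N}p^{\lfloor\log_pN\rfloor}\le N^{\sqrt N},\qquad e_i:=N^4Kr_i .
\]
Each $d\le N$ either divides $K$ or has the form $pd'$ with $p\in\mathcal P$ and $d'\mid K$. In the first case,
$d$ divides all the $e_i$. In the second, it divides at least $\delta(p)\ge\delta(d)$ of them. The sequence is
thus admissible, and by Proposition~\ref{prop:Admissible} it is the degree sequence of a system of parameters.

Because the primes were listed in decreasing order, we have $r_1\ge\cdots\ge r_D$. For the same reason, the
$j$th entry assigned to $D$ is at least the $(j+1)$st entry assigned to $1$, so $r_1\le Nr_D$. Since
$r_D^D\le\prod_ir_i\le\Pi$, this proves the upper bound. Finally, Corollary~\ref{cor:Pi} gives
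\[
    \frac{\log\Pi}{D}\sim\frac{\kappa N}{3(k-1)}=\frac{k-1}{12k}\,N,
\]
and Equation~\eqref{eq:MainDegree} follows.
\end{proof}

\begin{remark}
Exponentially large degrees are not confined to a few primary invariants. Let $e_i'$ be the product of the primes
$p\le N$ that divide $e_i$. Then $\log e_i'\le(1+o(1))N$ for each $i$, whereas
\[
    \sum_i\log e_i'\ge\sum_p\delta(p)\log p\ge(1+o(1))\frac{DN}{24}.
\]
Hence, for large $N$, at least $D/50$ members of any homogeneous system of parameters have degree greater than
$\exp(N/50)$.
\end{remark}


\appendix

\section{Small Cases}
\label{ap:Small}

Table~\ref{tab:Small} lists the quantities in Theorem~\ref{thrm:Main} for two matrices of size at most $5$.
The values of $\delta(d)$ come from Equation~\eqref{eq:Delta}, and they agree with the pole orders of the
series in \cite[Table 3]{Djokovic}, from which we have read off $\gamma_0$. The last column gives the number of
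secondary invariants for the known systems of parameters; see \cite{Teranishi} and \cite[Table 5]{Djokovic}.
For $N=5$, the candidate degree sequence in \cite{Djokovic} would give $11568=12\cdot964$.

For $N=3$, the algebra is not a polynomial ring, so $s(3,2)=2$ although $\gamma_0\Pi=1$. Some hypothesis on $N$
is therefore needed in Equation~\eqref{eq:MainExact}. We do not know the least $N$ from which that equation holds.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$N$ & $D$ & $\delta(2),\ldots,\delta(N)$ & $\Pi$ & $\gamma_0\Pi$ & known $m$
\\ \hline\hline
$2$ & $5$ & $3$ & $2^3$ & $1$ & $1$
\\ \hline
$3$ & $10$ & $4,4$ & $2^4\,3^4$ & $1$ & $2$
\\ \hline
$4$ & $17$ & $9,5,5$ & $2^{14}\,3^5$ & $2$ & $48$
\\ \hline
$5$ & $26$ & $12,8,6,6$ & $2^{18}\,3^8\,5^6$ & $964$ & --
\\ \hline
\end{tabular}
\vspace{.3cm}
\caption{The lower bound $\gamma_0\Pi$ for $k=2$ and small $N$.}
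\label{tab:Small}
\end{table}


\end{document}
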